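\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\wand}{\mathrel{-\!\!\ast}}
\newcommand{\later}{\mathop{\triangleright}}
\newcommand{\always}{\mathop{\Box}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\upd}[1]{\mathord{\mid\!\Rrightarrow}_{#1}\,}
\newcommand{\WP}[3]{\kw{wp}_{#1}\,#2\,\{#3\}}
\newcommand{\inv}[2]{\boxed{#2}^{\,#1}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mi}{\mapsto_{\kw i}}
\newcommand{\ms}{\mapsto_{\kw s}}
\newcommand{\spec}{\kw{specCtx}}
\newcommand{\own}{\kw{own}_g}
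\newcommand{\thr}{\kw{thread}}
\newcommand{\cell}{\kw{cell}}
\newcommand{\False}{\kw{False}}
\newcommand{\True}{\kw{True}}
\newcommand{\pstep}{\to_{\kw{pure}}}
\newcommand{\ctxref}{\precsim_{\mathit{ctx}}}

\title{ReLoC Unloaded: A Short Soundness Proof\\ with Non-Termination as a Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the soundness theorem of ReLoC, the relational separation logic of Frumin, Krebbers, and Birkedal.
The theorem says that a derivable refinement judgment implies contextual refinement, in a language with polymorphism, recursive types, higher-order state, and fine-grained concurrency.

The existing proof stores an execution of the right-hand program in an Iris invariant, and connects it to the assertions of the logic through authoritative ghost state.
We use neither.
Our assertions denote formal sums of threads and heap cells, and a sum is valid if it is part of a configuration that \emph{cannot terminate}.
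All rules for executing the right-hand program then follow from one inequality.
A finished main thread is a contradiction, which gives adequacy in a few lines.
A single induction, which we carry out in full, extends the result to all typed contexts.
\end{abstract}

\section{Introduction}

\emph{When may one program be used in place of another?}
The usual answer is \emph{contextual refinement}: $e_1$ refines $e_2$ if every well-typed client that can terminate with $e_1$ can also terminate with $e_2$.
For example, a lock-free counter is specified by saying that it refines a counter protected by a lock.

ReLoC~\cite{FKB18,FKB21} is a logic for proving such statements without inspecting clients.
It extends the separation logic Iris~\cite{JKJ18} with a judgment $\models e_1\precsim e_2:\tau$, which is proved by executing both programs symbolically.
Its main theorem \cite[Theorem~4.6]{FKB21} is that the judgment is sound for contextual refinement, for open as well as closed terms.
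This paper gives a simpler proof of that theorem.

\subsection*{Proving soundness of a relational logic}

The left-hand program is handled by Iris's weakest precondition.
The right-hand program is handled by a \emph{ghost thread pool}~\cite{TTA13,TDB13}: the assertion $i\Mapsto e$ says that its thread $i$ is about to run $e$, and $\ell\ms v$ says that its location $\ell$ holds $v$.

The established soundness argument \cite{KTB17,FKB21,TKDB24} \emph{builds} an execution of the right-hand program.
It keeps an authoritative copy of the current configuration, of which the assertions above are fragments.
An invariant, called $\spec$, holds this copy together with a reduction sequence leading to it.
Each right-hand step opens the invariant, updates the copy and the fragments, extends the sequence, and closes the invariant.
At the end the invariant is opened once more to extract the execution.
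This yields \emph{adequacy}: if $e_1$ terminates, so does $e_2$.
Frumin et al.\ sketch this part and refer to their Coq development for the ghost theory \cite[\S7.5]{FKB21}.
They then pass to contexts through structural rules for closed terms, structural rules for open terms, the fundamental theorem, and an induction on contexts.

\subsection*{Problem statement and key idea}

Contextual refinement only asks whether a terminating execution exists, so we need not build one.
We assume that the right-hand program \emph{cannot} terminate and show that the left-hand program cannot either.
Inability to terminate is preserved by every step, whichever thread takes it.
We can therefore make it part of what it means for a resource to be valid:
\begin{quote}
A collection of threads and heap cells is \emph{valid} if it is part of some configuration that cannot terminate.
\end{quote}
Iris allows any change of ghost state that preserves validity in the presence of other resources, and an execution step is such a change.
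There is nothing to record, so $\spec$ becomes $\True$.
Moreover, $0\Mapsto v$ is false for every value $v$.
Applied to $0\Mapsto e_2$, the refinement judgment thus gives $e_1$ the postcondition $\False$.

The closest precedent is the encoding of relational Hoare logic for sequential programs by Wu, Wu, and Cao~\cite{WWC25}.
We compare with it in Section~\ref{sec:related}.

\subsection*{Contributions and structure of the paper}

\begin{itemize}
\item We recall the language (Section~\ref{sec:language}) and the logic, and derive the primitive rules of ReLoC from the laws of the ghost thread pool (Section~\ref{sec:logic}).
\item We give a model of these laws with no invariant, no authoritative element, and no reduction sequence (Section~\ref{sec:model}).
\item We prove soundness for open terms from this model and one induction on typing derivations (Section~\ref{sec:soundness}).
\end{itemize}
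Section~\ref{sec:related} discusses related work, and Section~\ref{sec:discussion} concludes.

\subsection*{Differences with the original proof}

The logic and the theorem are unchanged, and we use no lemma of~\cite{FKB21}.
Like the original proof, we rely on the standard theory of Iris for a single program, which we state in Section~\ref{sec:iris}.
The model is the new part.
The induction merges the four layers mentioned above, but the argument for each typing rule is the familiar one.
Our proof has not been mechanized.

\section{The programming language}
\label{sec:language}

We use the typed version of HeapLang from \cite[\S2]{FKB21}:
\begin{align*}
\tau ::={}& \alpha \mid \kw{unit} \mid \kw{bool} \mid \kw{int} \mid \tau\times\tau \mid \tau+\tau \mid \tau\to\tau
   \mid \forall\alpha.\tau \mid \exists\alpha.\tau \mid \mu\alpha.\tau \mid \kw{ref}\,\tau\\
v ::={}& () \mid \kw{true} \mid \kw{false} \mid n \mid \ell \mid p \mid (v,v) \mid \kw{inl}\,v \mid \kw{inr}\,v
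   \mid \kw{pack}\,v \mid \kw{fold}\,v \mid \kw{rec}\,f\,x=e \mid \Lambda.e\\
e ::={}& x \mid v \mid (e,e) \mid \kw{inl}\,e \mid \kw{inr}\,e \mid \kw{pack}\,e \mid \kw{fold}\,e
   \mid e\,e \mid e\langle\rangle \mid \pi_k\,e \mid \kw{unfold}\,e \mid \mathit{op}(\vec e\,) \mid e=e\\
 \mid{}& \kw{if}\ e\ \kw{then}\ e\ \kw{else}\ e
   \mid (\kw{match}\ e\ \kw{with}\ \kw{inl}\,x\to e\mid\kw{inr}\,x\to e) \mid \kw{unpack}\ e\ \kw{in}\ x.e\\
 \mid{}& \kw{ref}\,e \mid {!e} \mid e\leftarrow e \mid \kw{CAS}(e,e,e) \mid \kw{fork}\{e\}
   \mid \kw{newproph} \mid \kw{resolve}\ e\ \kw{to}\ e
\end{align*}
Here $\ell$ is a location, $p$ is a prophecy identifier, and $\mathit{op}$ is a total operation on integers and Booleans.
The \emph{operands} of an expression are its immediate subexpressions, except for the bodies of $\kw{rec}$, $\Lambda$, $\kw{unpack}$, and $\kw{fork}$, and the branches of $\kw{if}$ and $\kw{match}$.

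\paragraph{Type system.}
The rules for $\Xi\mid\Gamma\vdash e:\tau$ are in Figure~\ref{fig:typing}.
The \emph{equality types} are $\kw{unit}$, $\kw{bool}$, $\kw{int}$, and all reference types.
Locations and the prophecy constructs have no typing rule.
They may still occur in the programs being compared, which need not be well typed.

\begin{figure}[t]
\small
\textbf{Rules whose premises concern only operands} (operand types $\Rightarrow$ result type):
\[
\begin{array}{r@{\;:\;}l@{\qquad}r@{\;:\;}l}
(-,-) & \tau_1,\tau_2\Rightarrow\tau_1\times\tau_2 & \pi_k & \tau_1\times\tau_2\Rightarrow\tau_k\\
\kw{inl} & \tau_1\Rightarrow\tau_1+\tau_2 & \kw{inr} & \tau_2\Rightarrow\tau_1+\tau_2\\
\kw{fold} & \tau[\mu\alpha.\tau/\alpha]\Rightarrow\mu\alpha.\tau & \kw{unfold} & \mu\alpha.\tau\Rightarrow\tau[\mu\alpha.\tau/\alpha]\\
\kw{pack} & \tau[\tau'/\alpha]\Rightarrow\exists\alpha.\tau & -\langle\rangle & \forall\alpha.\tau\Rightarrow\tau[\tau'/\alpha]\\
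\text{application} & \tau'\to\tau,\ \tau'\Rightarrow\tau & \kw{ref} & \tau\Rightarrow\kw{ref}\,\tau\\
! & \kw{ref}\,\tau\Rightarrow\tau & \leftarrow & \kw{ref}\,\tau,\ \tau\Rightarrow\kw{unit}\\
\kw{CAS} & \kw{ref}\,\tau,\ \tau,\ \tau\Rightarrow\kw{bool} & = & \tau,\ \tau\Rightarrow\kw{bool}
\end{array}
\]
In the last line, $\tau$ is an equality type. Constants and $\mathit{op}$ have their usual types.

\medskip
\textbf{Other rules} (only additions to $\Xi\mid\Gamma$ are shown):
\begin{gather*}
\frac{\Gamma(x)=\tau}{x:\tau}
\qquad
\frac{f:\tau_1\to\tau_2,\ x:\tau_1\vdash e:\tau_2}{(\kw{rec}\,f\,x=e):\tau_1\to\tau_2}
\qquad
\frac{\alpha\vdash e:\tau\quad \alpha\notin\mathrm{fv}(\Gamma)}{\Lambda.e:\forall\alpha.\tau}
\qquad
\frac{e:\kw{unit}}{\kw{fork}\{e\}:\kw{unit}}
\\[1ex]
\frac{e:\kw{bool}\quad e':\tau\quad e'':\tau}{\kw{if}\ e\ \kw{then}\ e'\ \kw{else}\ e'':\tau}
\qquad
\frac{e:\tau_1+\tau_2\quad x:\tau_1\vdash e':\tau\quad x:\tau_2\vdash e'':\tau}
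     {(\kw{match}\ e\ \kw{with}\ \kw{inl}\,x\to e'\mid\kw{inr}\,x\to e''):\tau}
\\[1ex]
\frac{e:\exists\alpha.\tau'\quad \alpha,\ x:\tau'\vdash e':\tau\quad\alpha\notin\mathrm{fv}(\Gamma,\tau)}
     {\kw{unpack}\ e\ \kw{in}\ x.e':\tau}
\end{gather*}
\caption{The typing rules.}
\label{fig:typing}
\end{figure}

\paragraph{Operational semantics.}
Evaluation contexts $K$ evaluate operands from right to left.
The pure steps $e\pstep e'$ are
\begin{gather*}
(\kw{rec}\,f\,x=e)\,v\pstep e[v/x][\kw{rec}\,f\,x=e/f],\qquad
(\Lambda.e)\langle\rangle\pstep e,\qquad
\pi_k(v_1,v_2)\pstep v_k,\\
\kw{unfold}\,(\kw{fold}\,v)\pstep v,\qquad
\kw{unpack}\ (\kw{pack}\,v)\ \kw{in}\ x.e\pstep e[v/x],
\end{gather*}
together with the selection of a branch of $\kw{if}$ or $\kw{match}$ and the evaluation of $\mathit{op}$ and $=$.

A state $\sigma$ consists of a finite heap and a finite set of prophecy identifiers in use.
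The expression $\kw{ref}\,v$ returns a fresh location holding $v$, $\kw{newproph}$ returns a fresh identifier, and $\kw{resolve}\ p\ \kw{to}\ v$ returns $()$.
The expression $\kw{fork}\{e\}$ returns $()$ and appends $e$ to the thread pool.
The remaining instructions are the \emph{accesses} to a location $\ell$.
If $\ell$ holds $w$, an access $c$ returns $r$ and leaves $w'$ in $\ell$, in one step.
We write $c(w)=(r,w')$, where
\[
({!\ell})(w)=(w,w),\quad
(\ell\leftarrow v)(w)=((),v),\quad
\kw{CAS}(\ell,u,v)(w)=\begin{cases}(\kw{true},v)&\text{if }u=w,\\(\kw{false},w)&\text{otherwise.}\end{cases}
\]

A configuration $\rho=(e_0\cdots e_n,\sigma)$ steps by reducing any one thread in an evaluation context.
It \emph{terminates} if some sequence of zero or more steps makes thread $0$ a value.
Otherwise it is \emph{non-terminating}.
Clearly,
\begin{equation}\label{eq:closed}
\text{if $\rho$ is non-terminating and $\rho\to\rho'$, then $\rho'$ is non-terminating.}
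\end{equation}

\paragraph{Contextual refinement.}
A context $C$ is an expression that may contain the hole $\bullet$.
We write $C:(\Xi_0\mid\Gamma_0\vdash\tau_0)\Rightarrow(\Xi\mid\Gamma\vdash\tau)$ if $\Xi\mid\Gamma\vdash C:\tau$ follows from the typing rules and the extra axiom
\[
\Xi'\mid\Gamma'\vdash\bullet:\tau_0\qquad(\Xi'\supseteq\Xi_0,\ \Gamma'\supseteq\Gamma_0).
\]
This includes the usual inductive typing of one-hole contexts, on which the proof in~\cite{FKB21} proceeds.
Let the free variables of $e_1$ and $e_2$ lie in $\Gamma$.
Then $\Xi\mid\Gamma\vdash e_1\ctxref e_2:\tau$ means that for every $\tau'$ and every $C:(\Xi\mid\Gamma\vdash\tau)\Rightarrow(\emptyset\mid\emptyset\vdash\tau')$, if $(C[e_1],\emptyset)$ terminates, then so does $(C[e_2],\emptyset)$.

\section{A closer look at ReLoC}
\label{sec:logic}

ReLoC consists of Iris (Section~\ref{sec:iris}), three primitives for the right-hand program (Section~\ref{sec:laws}), and a judgment defined from them (Section~\ref{sec:judgment}).
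After deriving its rules (Section~\ref{sec:rules}), we state the soundness theorem (Section~\ref{sec:statement}).

\subsection{The rules inherited from Iris}
\label{sec:iris}

The facts in this subsection are from~\cite{JKJ18}, and from~\cite{JLP20} for the language with prophecies.
We use the standard rules for the persistence modality $\always$, the later modality $\later$, L\"ob induction, guarded fixed points, and the update modality $\upd{\E,\E'}$, which changes the mask from $\E$ to $\E'$.
We write $\upd{\E}$ for $\upd{\E,\E}$, and an omitted mask is $\top$.
Under an update, $\later$ can be removed from a \emph{timeless} assertion.
As in~\cite{FKB21}, the logic is shallowly embedded, so its quantifiers range over ordinary mathematical objects.
Values in the logic are closed.

\paragraph{Ghost state.}
Let $(M,+,0)$ be a commutative monoid with a set of \emph{valid} elements that is closed under taking summands.
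Iris provides timeless assertions $\own(a)$, for $a\in M$ and ghost names $g$, with the following rules.
\begin{enumerate}
\item[(G1)] $\own(a+b)\dashv\vdash\own(a)\ast\own(b)$, and $\own(a)$ entails that $a$ is valid.
\item[(G2)] If $a$ is valid, then $\vdash\upd{\E}\exists g.\,\own(a)$.
\item[(G3)] Suppose that for each $f$ with $a+f$ valid there is an $x$ with $b_x+f$ valid. Then $\own(a)\vdash\upd{\E}\exists x.\,\own(b_x)$.
\end{enumerate}

\paragraph{Invariants.}
An invariant $\inv{\N}{P}$ is persistent and can be allocated from $\later P$.
If $\N\subseteq\E$, it can be opened, which gives
$\upd{\E,\E\setminus\N}\big(\later P\ast(\later P\wand\upd{\E\setminus\N,\E}\True)\big)$.

\paragraph{Weakest preconditions.}
The connective $\WP{\E}{e}{\Phi}$ admits framing, is monotone in $\Phi$, and absorbs $\upd{\E}$ both in front and in the postcondition.
The heap assertion $\ell\mi v$ is timeless and exclusive.
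We use these rules, where an expression is atomic if it evaluates in one step:
\begin{align*}
\Phi(v)&\vdash\WP{}{v}{\Phi}\\
\WP{}{e}{v.\,\WP{}{K[v]}{\Phi}}&\vdash\WP{}{K[e]}{\Phi}\\
\upd{\top,\E}\WP{\E}{e}{v.\,\upd{\E,\top}\Phi(v)}&\vdash\WP{}{e}{\Phi}&&\text{if $e$ is atomic or $\E=\top$}\\
\later\WP{}{K[e']}{\Phi}&\vdash\WP{}{K[e]}{\Phi}&&\text{if $e\pstep e'$}\\
\WP{}{e}{\True}\ast\Phi(())&\vdash\WP{}{\kw{fork}\{e\}}{\Phi}\\
(\forall\ell.\ \ell\mi v\wand\Phi(\ell))&\vdash\WP{}{\kw{ref}\,v}{\Phi}\\
\later(\ell\mi w)\ast\later(\ell\mi w'\wand\Phi(r))&\vdash\WP{\E}{c}{\Phi}&&\text{if $c$ accesses $\ell$, $c(w)=(r,w')$.}
\end{align*}
Finally, we need the following instance of Iris's adequacy theorem.

\begin{thm}[\cite{JKJ18,JLP20}]\label{thm:iris}
If $\vdash\WP{}{e}{\False}$, then $(e,\sigma)$ is non-terminating for every $\sigma$.
\end{thm}

This is a statement about one untyped program.
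Every soundness proof for ReLoC must include it, at least for $\sigma=\emptyset$: by the rule \rn{wp-l} below, its hypothesis makes $e$ refine a diverging program.

\subsection{The ghost thread pool}
\label{sec:laws}

The three primitives are $\spec$, $i\Mapsto e$, and $\ell\ms^q v$, where $q$ is a positive rational that is omitted when it is $1$.
They obey the following \emph{laws}.
The assertion $\spec$ is persistent, the other two are timeless, and
\begin{gather*}
\ell\ms^{q+q'}v\ \dashv\vdash\ \ell\ms^{q}v\ast\ell\ms^{q'}v,\qquad
\ell\ms^{q}v\ast\ell\ms^{q'}v'\ \vdash\ v=v'\wedge q+q'\le1,\\
i\Mapsto e\ast i\Mapsto e'\ \vdash\ \False.
\end{gather*}
In addition, each row of Figure~\ref{fig:steps} gives a \emph{step law} $\spec\ast P\vdash\upd{\E}Q$.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
P & Q & \text{provided that}\\ \hline
i\Mapsto K[e] & i\Mapsto K[e'] & e\pstep e'\\
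i\Mapsto K[\kw{ref}\,v] & \exists\ell.\ i\Mapsto K[\ell]\ast\ell\ms v\\
i\Mapsto K[c]\ast\ell\ms^q w & i\Mapsto K[r]\ast\ell\ms^q w' & \text{$c$ accesses $\ell$, $c(w)=(r,w')$,}\\
 & & \text{and $q=1$ or $w'=w$}\\
i\Mapsto K[\kw{fork}\{e\}] & \exists j.\ i\Mapsto K[()]\ast j\Mapsto e\\
i\Mapsto K[\kw{newproph}] & \exists p.\ i\Mapsto K[p]\\
i\Mapsto K[\kw{resolve}\ p\ \kw{to}\ v] & i\Mapsto K[()]
\end{array}
\]
\caption{The step laws of the ghost thread pool.}
\label{fig:steps}
\end{figure}

\subsection{The refinement judgment and the logical relation}
\label{sec:judgment}

A bold letter denotes a left-hand and a right-hand object, as in $\bb e=\langle e_1,e_2\rangle$.
Syntax acts on both components, so $\kw{inl}\,\bb v$ is $\langle\kw{inl}\,v_1,\kw{inl}\,v_2\rangle$ and $\bb K[\bb e]$ is $\langle K_1[e_1],K_2[e_2]\rangle$.
The letters $A$ and $B$ range over persistent Iris predicates on such pairs of values, and $\Delta$ maps type variables to such predicates.
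The refinement judgment, which we also write as $\models_\E\bb e:A$, is
\begin{multline*}
(\models_\E e_1\precsim e_2:A)\ \eqdef\ \forall i,K.\ \spec\wand i\Mapsto K[e_2]\wand{}\\
\upd{\E,\top}\WP{}{e_1}{v_1.\ \exists v_2.\ i\Mapsto K[v_2]\ast A(\bb v)}.
\end{multline*}
Types are interpreted as follows.\footnote{The definitions and rules are those of \cite[\S\S4 and 7]{FKB21}, up to three slips in the printed text. The clause for $\exists$ must mention $\kw{pack}$ for the rule \rn{rel-pack} to hold. The conclusion of \rn{rel-upd} should have $e_1$ on the left. Each branch of \rn{rel-cas-l} should have a single $\later$, as in \rn{rel-cas-l-inv}.}
Distinct pairs of locations $\bb\ell$ have disjoint namespaces $\N.\bb\ell$.
\begin{align*}
\Sem{\alpha}_\Delta(\bb v)&\eqdef\Delta(\alpha)(\bb v)\\
\Sem{\tau}_\Delta(\bb v)&\eqdef\text{$v_1$ and $v_2$ are the same constant of type $\tau$}\qquad(\tau=\kw{unit},\kw{bool},\kw{int})\\
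\Sem{\tau\times\tau'}_\Delta(\bb v)&\eqdef\exists\bb u,\bb w.\ \bb v=(\bb u,\bb w)\ast\Sem{\tau}_\Delta(\bb u)\ast\Sem{\tau'}_\Delta(\bb w)\\
\Sem{\tau+\tau'}_\Delta(\bb v)&\eqdef\exists\bb w.\ (\bb v=\kw{inl}\,\bb w\ast\Sem{\tau}_\Delta(\bb w))\vee(\bb v=\kw{inr}\,\bb w\ast\Sem{\tau'}_\Delta(\bb w))\\
\Sem{\tau\to\tau'}_\Delta(\bb v)&\eqdef\always\forall\bb w.\ \Sem{\tau}_\Delta(\bb w)\wand(\models\bb v\,\bb w:\Sem{\tau'}_\Delta)\\
\Sem{\forall\alpha.\tau}_\Delta(\bb v)&\eqdef\always\forall A.\ (\models\bb v\langle\rangle:\Sem{\tau}_{\Delta[\alpha:=A]})\\
\Sem{\exists\alpha.\tau}_\Delta(\bb v)&\eqdef\exists A,\bb w.\ \bb v=\kw{pack}\,\bb w\ast\Sem{\tau}_{\Delta[\alpha:=A]}(\bb w)\\
\Sem{\mu\alpha.\tau}_\Delta&\eqdef\mu A.\,\lambda\bb v.\ \exists\bb w.\ \bb v=\kw{fold}\,\bb w\ast\later\Sem{\tau}_{\Delta[\alpha:=A]}(\bb w)\\
\Sem{\kw{ref}\,\tau}_\Delta(\bb v)&\eqdef\exists\bb\ell.\ \bb v=\bb\ell\ast
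   \inv{\N.\bb\ell}{\exists\bb w.\ \ell_1\mi w_1\ast\ell_2\ms w_2\ast\Sem{\tau}_\Delta(\bb w)}
\end{align*}
The guarded fixed point is taken among persistent predicates, and every clause preserves persistence.
Each clause uses the immediate subtypes only through their interpretations.
By induction on $\tau$, therefore, $\Sem{\tau}_\Delta$ depends only on the values of $\Delta$ at the free variables of $\tau$, and
\begin{equation}\label{eq:subst}
\Sem{\tau[\tau'/\alpha]}_\Delta=\Sem{\tau}_{\Delta[\alpha:=\Sem{\tau'}_\Delta]}.
\end{equation}
Unfolding the fixed point then gives
\begin{equation}\label{eq:mu}
\Sem{\mu\alpha.\tau}_\Delta(\bb v)\ \dashv\vdash\ \exists\bb w.\ \bb v=\kw{fold}\,\bb w\ast\later\Sem{\tau[\mu\alpha.\tau/\alpha]}_\Delta(\bb w).
\end{equation}

For open terms, let $\gamma$ range over maps from variables to pairs of values.
Put $\Sem{\Gamma}_\Delta(\gamma)\eqdef\forall(x:\tau)\in\Gamma.\ \Sem{\tau}_\Delta(\gamma(x))$, and
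\[
(\Delta\mid\Gamma\models e_1\precsim e_2:\tau)\ \eqdef\
\forall\gamma.\ \Sem{\Gamma}_\Delta(\gamma)\wand(\models\gamma_1(e_1)\precsim\gamma_2(e_2):\Sem{\tau}_\Delta).
\]

\subsection{Deriving the primitive rules}
\label{sec:rules}

\begin{lem}\label{lem:rules}
The laws of Section~\ref{sec:laws} imply the following rules.
In \rn{pure-l} we assume $e_1\pstep e_1'$, and in \rn{wp-l} that $e_1$ is atomic or $\E=\top$.
\begin{align*}
A(\bb v)&\ \vdash\ (\models\bb v:A)\tag{\rn{return}}\\
(\models\bb e:A)\ast\big(\forall\bb v.\ A(\bb v)\wand(\models\bb K[\bb v]:B)\big)&\ \vdash\ (\models\bb K[\bb e]:B)\tag{\rn{bind}}\\
\upd{\E,\E'}(\models_{\E'}\bb e:A)&\ \vdash\ (\models_\E\bb e:A)\tag{\rn{upd}}\\
(\models\bb e:\Sem{\kw{unit}})&\ \vdash\ (\models\kw{fork}\{\bb e\}:\Sem{\kw{unit}})\tag{\rn{fork}}\\
\later(\models K[e_1']\precsim e_2:A)&\ \vdash\ (\models K[e_1]\precsim e_2:A)\tag{\rn{pure-l}}\\
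\upd{\top,\E}\WP{\E}{e_1}{v.\ (\models_\E K[v]\precsim e_2:A)}&\ \vdash\ (\models K[e_1]\precsim e_2:A)\tag{\rn{wp-l}}
\end{align*}
\begin{multline*}
\forall i,K.\ \spec\ast i\Mapsto K[e_2]\wand\upd{\E}\exists e_2'.\ i\Mapsto K[e_2']\ast(\models_\E e_1\precsim e_2':A)\\
\vdash\ (\models_\E e_1\precsim e_2:A)\tag{\rn{step-r}}
\end{multline*}
\end{lem}

\begin{proof}
Unfolding the conclusion gives us the persistent $\spec$ and a thread assertion $i\Mapsto K'[\dots]$.
For \rn{return}, use the value rule of $\kw{wp}$.
For \rn{upd} and \rn{step-r}, perform the update in the premise, and apply the resulting judgment to the thread.
For \rn{bind}, use the bind rule of $\kw{wp}$ and the first premise at the context $K'[K_2]$.
Its postcondition supplies $i\Mapsto K'[K_2[v_2]]$ and $A(\bb v)$, to which the second premise applies.
For \rn{fork}, the step law gives $i\Mapsto K'[()]\ast j\Mapsto e_2$.
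The premise, at thread $j$ and the empty context, gives $\WP{}{e_1}{\True}$, and the fork rule of $\kw{wp}$ concludes.
For \rn{pure-l}, use the pure rule of $\kw{wp}$ and apply the premise to the thread under $\later$.
For \rn{wp-l}, use the bind and atomic rules of $\kw{wp}$, and frame the thread into the postcondition.
There the judgment gives the required update from $\E$ to $\top$ followed by the weakest precondition of $K[v]$.
\end{proof}

This accounts for all primitive rules of ReLoC.
Its value interpretation rules are the clauses above, and its monadic, fork, and update rules are in the lemma.
A left-hand symbolic execution rule is \rn{pure-l}, or \rn{wp-l} combined with Iris's rule for the instruction.
A right-hand one is \rn{step-r} combined with a step law.
This includes the rules for prophecies.
In particular, we can take a pure step on both sides:
\[
\later(\models\bb e':A)\ \vdash\ (\models\bb e:A)\qquad\text{if $e_1\pstep e_1'$ and $e_2\pstep e_2'$.}\tag{\rn{pure}}
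\]

\subsection{Derivability and the soundness theorem}
\label{sec:statement}

\begin{defi}\label{def:derivable}
A proposition is \emph{derivable in ReLoC} if it is provable in Iris from the laws of Section~\ref{sec:laws}, with the three primitives as parameters and the definitions of Section~\ref{sec:judgment}.
\end{defi}

By Section~\ref{sec:rules}, this includes every derivation from ReLoC's rules, whatever invariants, ghost state, and prophecies it uses.
It also includes proofs that unfold the judgment and work with the ghost thread pool directly, the ``escape hatch'' of \cite[\S10.2]{FKB21}.

\begin{thm}[Soundness for open terms]\label{thm:soundness}
If $\Delta\mid\Gamma\models e_1\precsim e_2:\tau$ is derivable in ReLoC for every $\Delta$ defined on $\Xi$, then $\Xi\mid\Gamma\vdash e_1\ctxref e_2:\tau$.
\end{thm}

\section{The model of the ghost thread pool}
\label{sec:model}

An \emph{atom} is a symbol $\thr(i,e)$ or $\cell(\ell,v)$.
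Let $M$ be the monoid of finite formal sums of atoms with non-negative rational coefficients, ordered coefficientwise.
A configuration $\rho=(e_0\cdots e_n,\sigma)$ determines the sum
\[
[\rho]\ \eqdef\ \sum_{i\le n}\thr(i,e_i)\ +\sum_{\ell\in\mathrm{dom}\,\sigma}\cell(\ell,\sigma(\ell)).
\]

\begin{defi}\label{def:model}
An element $a\in M$ is \emph{valid} if $a\le[\rho]$ for some non-terminating $\rho$.
For a ghost name $g$, we set
\[
\spec\eqdef\True,\qquad
i\Mapsto e\eqdef\own(\thr(i,e)),\qquad
\ell\ms^q v\eqdef\own(q\cdot\cell(\ell,v)).
\]
\end{defi}

A summand of a valid element is valid, so the rules (G1)--(G3) apply.

\begin{lem}\label{lem:model}
For every $g$, Definition~\ref{def:model} satisfies the laws of Section~\ref{sec:laws}.
\end{lem}

\begin{proof}
Persistence and timelessness are immediate.
Each $[\rho]$ has at most one atom for each thread index and each location, and that atom has coefficient $1$.
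With (G1), this gives the three displayed laws.

By (G1), each row of Figure~\ref{fig:steps} has $P=\own(a)$ and $Q=\exists x.\,\own(b_x)$, where $a$ and $b_x$ are the sums of the atoms shown and $x$ may be vacuous.
We apply (G3).
Suppose that $a+f\le[\rho]$ with $\rho$ non-terminating.
Then thread $i$ of $\rho$ is the expression shown in $P$, and in the third row $\ell$ holds $w$.
So thread $i$ can take the indicated step $\rho\to\rho'$.
Let $x$ be the location, thread index, or identifier that it creates, if any.
The step changes only the atoms shown, so $[\rho']=[\rho]-a+b_x$.
(In the third row with $q<1$, the cell is unchanged and its two terms cancel.)
Hence
\[
b_x+f\ \le\ [\rho]-a+b_x\ =\ [\rho'],
\]
and $\rho'$ is non-terminating by~\eqref{eq:closed}.
\end{proof}

\section{Soundness}
\label{sec:soundness}

Soundness follows from two statements, which we prove after putting them together.

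\begin{thm}[Adequacy]\label{thm:adequacy}
If $\models e_1\precsim e_2:A$ is derivable and $(e_1,\sigma)$ terminates, then $(e_2,\sigma)$ terminates.
\end{thm}

\begin{lem}[Precongruence]\label{lem:congruence}
Suppose that $\Delta\mid\Gamma_0\models e_1\precsim e_2:\tau_0$ is derivable for every $\Delta$ defined on $\Xi_0$, and let $C:(\Xi_0\mid\Gamma_0\vdash\tau_0)\Rightarrow(\Xi\mid\Gamma\vdash\tau)$.
Then $\Delta\mid\Gamma\models C[e_1]\precsim C[e_2]:\tau$ is derivable for every $\Delta$ defined on $\Xi$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:soundness} (Soundness for open terms)]
Let $C:(\Xi\mid\Gamma\vdash\tau)\Rightarrow(\emptyset\mid\emptyset\vdash\tau')$.
The terms $C[e_1]$ and $C[e_2]$ are closed, so Lemma~\ref{lem:congruence} gives $\models C[e_1]\precsim C[e_2]:\Sem{\tau'}_\emptyset$.
Apply Theorem~\ref{thm:adequacy} with $\sigma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy} (Adequacy)]
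Suppose that $(e_2,\sigma)$ is non-terminating.
Then $\thr(0,e_2)$ is valid, and (G2) gives a name $g$ with $0\Mapsto e_2$.
By Lemma~\ref{lem:model}, the judgment holds for this $g$.
Taking $i=0$ and the empty context, we obtain
\[
\WP{}{e_1}{v_1.\ \exists v_2.\ 0\Mapsto v_2\ast A(\bb v)}.
\]
A configuration whose thread $0$ is a value terminates, so $\thr(0,v_2)$ is invalid and the postcondition entails $\False$.
Thus $\vdash\WP{}{e_1}{\False}$, and $(e_1,\sigma)$ is non-terminating by Theorem~\ref{thm:iris}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:congruence} (Precongruence)]
We use induction on the derivation of $\Xi\mid\Gamma\vdash C:\tau$.
Fix $\Delta$ and $\gamma$, and assume $\Sem{\Gamma}_\Delta(\gamma)$.
We must show $\models\langle\gamma_1(C[e_1]),\gamma_2(C[e_2])\rangle:\Sem{\tau}_\Delta$.
Call $\bb v$ \emph{related at} $\tau'$ if $\Sem{\tau'}_\Delta(\bb v)$ holds.
Such assumptions are persistent, so they can be reused and carried under $\always$.

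For the hole, $\Xi_0\subseteq\Xi$ and $\Gamma_0\subseteq\Gamma$, so the hypothesis of the lemma applies.
For a variable, use \rn{return}.
In every other rule the operands are typed in the same environment $\Xi\mid\Gamma$.
We apply \rn{bind} and the induction hypothesis to each operand, from right to left.
\emph{We may thus assume that the operands are pairs of values related at their types.}
The following cases remain.

\medskip\noindent
\emph{Constants, pairs, $\kw{inl}$, $\kw{inr}$, $\kw{pack}$, $\kw{fold}$.}
Both sides are values, and they are related at $\tau$ by the clause for $\tau$.
For $\kw{pack}$, the witness is the interpretation of the packed type, and we use~\eqref{eq:subst}.
For $\kw{fold}$, we use~\eqref{eq:mu}.
Conclude with \rn{return}.

\medskip\noindent
\emph{Abstractions.}
Both sides are values $\bb v$, so by \rn{return} it suffices to relate them.
For $\kw{rec}\,f\,x=t$ at $\tau_1\to\tau_2$, L\"ob induction lets us assume $\later\Sem{\tau_1\to\tau_2}_\Delta(\bb v)$.
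Given $\bb w$ related at $\tau_1$, the rule \rn{pure} removes this $\later$ and reduces $\bb v\,\bb w$ to the body under $\gamma[f:=\bb v][x:=\bb w]$.
The induction hypothesis for $t$ applies to this substitution.
For $\Lambda.t$, given $A$, the rule \rn{pure} reduces $\bb v\langle\rangle$ to the body.
The induction hypothesis applies at $\Delta[\alpha:=A]$, since $\alpha$ is not free in $\Gamma$.

\medskip\noindent
\emph{Applications.}
The clause for $\to$ gives the goal directly.
So does the clause for $\forall$, on taking $A$ to be the interpretation of the type argument and using~\eqref{eq:subst}.

\medskip\noindent
\emph{$\pi_k$, $\kw{unfold}$, $\mathit{op}$, $\kw{if}$, $\kw{match}$, $\kw{unpack}$.}
The clauses for the operand types show that both sides take the same kind of pure step, so we apply \rn{pure}.
For the first three constructs the results are related values, and \rn{return} concludes.
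In the case of $\kw{unfold}$, the step removes the $\later$ in~\eqref{eq:mu}.
For the last three, both sides enter the same branch or body, with related values for the bound variable if there is one.
We extend $\gamma$ by these values and apply the induction hypothesis.
For $\kw{unpack}$ we also extend $\Delta$ by the witness $A$, which changes neither $\Sem{\Gamma}$ nor $\Sem{\tau}$.

\medskip\noindent
\emph{Fork.}
Use \rn{fork} and the induction hypothesis.

\medskip\noindent
\emph{Allocation.}
Let $\bb v$ be the operand.
The rules \rn{wp-l} and \rn{step-r} give $\ell_1\mi v_1$ and $\ell_2\ms v_2$.
With \rn{upd} we allocate the invariant $\N.\bb\ell$ from them, and \rn{return} concludes.

\medskip\noindent
\emph{Equality.}
For $\bb u$ and $\bb w$ related at an equality type, we claim that
\begin{equation}\label{eq:compare}
u_1=w_1\iff u_2=w_2.
\end{equation}
We prove this under an update, either with no invariant open, or with only $\N.\bb\ell$ open and heap assertions for $\ell_1$ and $\ell_2$ in hand.
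At a base type, $u_1=u_2$ and $w_1=w_2$, so it is clear.
At a reference type it is clear if $\bb u=\bb w$.
Otherwise, we collect the left-hand and right-hand heap assertions of both $\bb u$ and $\bb w$.
If one of these pairs is $\bb\ell$, we already have its assertions.
For each other pair we open its invariant, which is possible because the namespaces are disjoint, and use timelessness.
Exclusivity now gives $u_1\ne w_1$ and $u_2\ne w_2$, and we close the invariants just opened without change.
This proves the claim.
The case of $=$ follows by \rn{upd}, \rn{pure}, and \rn{return}.

\medskip\noindent
\emph{Accesses.}
Let the access be $!\bb\ell$, $\bb\ell\leftarrow\bb v$, or $\kw{CAS}(\bb\ell,\bb u,\bb v)$, with $\bb\ell$ related at $\kw{ref}\,\tau'$.
Apply \rn{wp-l} with $\E=\top\setminus\N.\bb\ell$ and open the invariant.
For some $\bb w$ we get, under $\later$,
\[
\ell_1\mi w_1\ast\ell_2\ms w_2\ast\Sem{\tau'}_\Delta(\bb w).
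\]
Executing the left-hand access removes the $\later$.
For $\kw{CAS}$, we now obtain~\eqref{eq:compare}, so the two comparisons agree.
Execute the right-hand access with \rn{step-r}.
In the four possible cases, the results and the new contents are
\[
\bb w\text{ and }\bb w,\qquad ()\text{ and }\bb v,\qquad \kw{true}\text{ and }\bb v,\qquad \kw{false}\text{ and }\bb w.
\]
The new contents are related at $\tau'$, so we can close the invariant with \rn{upd}.
The results are related at $\tau$, so \rn{return} concludes.
\end{proof}

The fundamental theorem \cite[Theorem~4.5]{FKB21} is the case of this induction in which $C$ has no hole.

\section{Related work}
\label{sec:related}

\paragraph{Logical relations models.}
Treating the specification program as a resource goes back to Turon et al.~\cite{TTA13,TDB13}.
Krebbers, Timany, and Birkedal~\cite{KTB17} implemented it in Iris with an authoritative element and an invariant.
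ReLoC~\cite{FKB18,FKB21} and the later account by Timany et al.~\cite{TKDB24} use that construction.
The definitions in Section~\ref{sec:logic} and the individual cases of Lemma~\ref{lem:congruence} come from this line of work.
That includes the use of exclusivity to compare references, which appears in ReLoC's mechanization.
Treating the hole as one more typing axiom is the standard idea of compatible closure; see Pitts~\cite{Pit05}.

\paragraph{Relational logics.}
In the refinement calculus, refinement is characterized by the preservation of weakest preconditions~\cite{BW98}.
Wu, Wu, and Cao~\cite{WWC25} use this view to encode $\forall\exists$ relational Hoare logic for sequential programs in ordinary Hoare logic.
Their assertion $\kw{Exec}_X(P,c)$ says that, from some state satisfying $P$, all terminating runs of the specification $c$ end in $X$.
A specification step is then an implication.
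Our validity predicate corresponds to the case $X=\emptyset$, and the idea of carrying such a condition in place of an execution should be credited to them.
What we add is its use as the validity predicate of a resource algebra.
This lets the condition be divided among concurrent threads and heap cells and stored in higher-order invariants, as ReLoC requires.

Simuliris~\cite{GSS22} and Trillium~\cite{TGS24} build the second execution into their simulation relation or weakest precondition, and prove a dedicated adequacy theorem.
We leave Iris's weakest precondition as it is.

\paragraph{Transition systems as resources.}
Encoding a protocol in a monoid, so that its transitions become frame-preserving updates, is a basic technique of Iris~\cite{JSS15}.
IronSync~\cite{HZL23} applies it to state machines whose states are divided into shards.
Viewing a configuration as a sum of tokens, and a step as a subtraction followed by an addition, comes from Petri nets~\cite{MM90}.
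We are not aware of an earlier use of these ideas to remove the specification invariant from a logical relation for contextual refinement.

\section{Discussion and conclusion}
\label{sec:discussion}

We have proved ReLoC sound without constructing an execution of the right-hand program.
The ghost theory and the adequacy argument reduce to Definition~\ref{def:model}, Lemma~\ref{lem:model}, and the observation that $0\Mapsto v$ is false.
We close with two remarks on the scope of the proof, neither of which is needed for Theorem~\ref{thm:soundness}.

\subsection{Avoiding contraposition}

Lemma~\ref{lem:model} uses only that the non-terminating configurations are closed under reduction.
We may therefore replace them by the configurations reachable from $(e_2,\sigma)$.
Then $0\Mapsto v$ entails the pure fact that $(e_2,\sigma)$ terminates with $v$, and Iris's adequacy theorem for pure postconditions gives a direct proof.
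The only cost is that the model depends on $e_2$ and $\sigma$.

\subsection{Beyond the ``escape hatch''}

One could go outside ReLoC and prove a judgment only for the original implementation of the three primitives, by looking inside $\spec$.
The conclusion of Theorem~\ref{thm:soundness} holds in that case too.
The invariant is then a premise of the judgment and has to be allocated, so here the argument is that of \cite[\S7.5]{FKB21}.
We include it for completeness.

In that implementation,
\[
\spec=\exists\rho_0.\ \inv{\N_{\kw s}}{\exists\rho.\ \kw{spec\_inv}(\rho)\ast\rho_0\to^*\rho},
\]
with $\N_{\kw s}$ disjoint from the namespaces of references.
Here $\kw{spec\_inv}(\rho)$ is the timeless authoritative element for the thread pool and heap of $\rho$, viewed as finite maps, and $\Mapsto$ and $\ms$ are its fragments.
Authoritative maps satisfy the three displayed laws of Section~\ref{sec:laws}.
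Moreover, in the presence of $\kw{spec\_inv}(\rho)$, a fragment is an entry of $\rho$, a fully owned entry can be overwritten, and a fresh entry can be inserted.

To prove a step law, open the invariant, let thread $i$ of $\rho$ step as in Lemma~\ref{lem:model}, update the affected entries, and close the invariant with the longer reduction sequence.
The step laws thus hold at masks containing $\N_{\kw s}$.
Lemma~\ref{lem:congruence} uses them only at such masks, so its proof is unchanged.
For adequacy, let $\rho_0=(e_2,\sigma)$ be non-terminating.
Allocate $\kw{spec\_inv}(\rho_0)\ast0\Mapsto e_2$, and then the invariant.
Given $0\Mapsto v_2$, opening the invariant shows that $\rho_0$ terminates.
So the postcondition again yields $\False$, and Theorem~\ref{thm:iris} concludes as before.

\end{document}
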